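\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\caA}{{\mathcal A}}
\newcommand{\caG}{{\mathcal G}}
\newcommand{\caH}{{\mathcal H}}
\newcommand{\caO}{{\mathcal O}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}[1]{\mathrm{e}^{#1}}
\newcommand{\Inorm}[1]{{|\!|\!|#1|\!|\!|}}
\DeclareMathOperator{\tr}{tr}

\title[Rigidity of gapped phases]{Approximate circuits and the rigidity of gapped phases of quantum lattice systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

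\begin{document}

\begin{abstract}
We consider pure states of an infinite quantum spin system in any dimension. If two states are in the same phase, meaning that a local Hamiltonian evolution maps one to the other, then product formulae connect them by quantum circuits with small local errors. We prove the converse when one state is a gapped ground state with local topological order and the other has rapidly decaying correlations: a single circuit of large range $n$ and local error $n^{-M}$, with $M$ fixed, can be completed to an exact equivalence. For the trivial phase a constant error suffices. As a consequence, translation invariant gapped ground states with local topological order, among them all translation invariant invertible states, form only countably many phases.
\end{abstract}

\maketitle

\section{Introduction}
Two states $\varphi$ and $\omega$ of an infinite quantum spin system are in the same phase, written $\varphi\sim\omega$, if
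\begin{equation}\label{Phase}
\varphi\circ\alpha=\omega
\end{equation}
for an automorphism $\alpha$ obtained by running a local, time dependent Hamiltonian for a finite time. The definition originates in the quasi-adiabatic continuation of Hastings and Wen~\cite{HW}, which produces such an $\alpha$ along a smooth path of gapped Hamiltonians, see also~\cite{BMNS,KSY}. Chen, Gu and Wen~\cite{CGW} replaced $\alpha$ by its Trotter approximation, a \emph{finite depth quantum circuit}, and much of the classification of phases has since been phrased in terms of circuits.

A circuit creates no correlations beyond its range, so it cannot in general satisfy~(\ref{Phase}) exactly. In infinite volume the error must be measured on local observables. Bachmann and Lange~\cite{BL} showed that product formulae approximate a lattice dynamics in this sense to arbitrary order, with bounds that do not involve the volume. Results of this kind, see also~\cite{Osborne,HC,HHKL}, say that states in one phase are connected by circuits with very small local errors. For circuits to yield the same classification as~(\ref{Phase}), the converse is needed too. Approximate circuits are even used as a definition of phases~\cite{BEW}, but we know of no proof of the converse in dimension $d\geq2$, even for the trivial phase. The difficulty is that a small error, repeated throughout an infinite lattice, might hide a dilute form of long range entanglement.

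In this work we prove the converse. Let $\Delta_n(\varphi,\omega)$ be the largest distance between the restrictions of the two states to a ball of radius $n$, and let
\begin{equation}\label{CircuitError}
\epsilon_n(\varphi,\omega):=\inf\big\{\Delta_n(\varphi\circ\pi,\omega):\pi\text{ is a circuit of range at most }n\big\}.
\end{equation}
We assume that $\omega$ is a gapped ground state satisfying a condition of local topological order. This covers product states, all invertible states, the toric code and string-net models, and every state in their phases. The state $\varphi$ need only be pure with rapidly decaying correlations, so it may be any gapped ground state. Theorem~\ref{Thm:dichotomy} gives an explicit exponent $M$ such that
\begin{equation}\label{InformalResult}
\begin{aligned}
\varphi\sim\omega\quad&\Longrightarrow\quad\epsilon_n(\varphi,\omega)=\caO(n^{-j})\ \text{ for every }j,\\
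\varphi\not\sim\omega\quad&\Longrightarrow\quad\epsilon_n(\varphi,\omega)\geq n^{-M}\ \text{ for all large }n.
\end{aligned}
\end{equation}
If $\omega$ is a product state, then $n^{-M}$ can be replaced by a constant that depends only on the dimension (Theorem~\ref{Thm:trivial}). Thus a gapped ground state is short range entangled as soon as one circuit of large enough range prepares it to constant accuracy on the scale of that range.

Behind~(\ref{InformalResult}) is a rigidity statement, Theorem~\ref{Thm:rigidity}: the phase of $\omega$ contains a neighbourhood of $\omega$ defined by reduced density matrices of a fixed size. It follows that the translation invariant phases with local topological order are countable in every dimension, and finite in number once the on-site dimension, the gap and the locality constants are fixed (Corollary~\ref{cor:countable}). This is a lattice counterpart of the Ocneanu rigidity of fusion categories~\cite{ENO}, and it does not presuppose any algebraic description of the phases.

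The strategy resembles that of~\cite{BL}: we compose automorphisms so as to cancel the leading error, repeat, and measure every factor in interaction norms. In~\cite{BL} the generators are given and the times are adjusted. Here the generators must be extracted from the two states, and each step squares the error, as in the Newton scheme of~\cite{Moser}. The new ingredient is Lemma~\ref{lemma:transitivity}, a local and quantitative version of Kadison's transitivity theorem~\cite{Kadison}. If a local operator is small \emph{on the vector} representing a pure state with decaying correlations, then it acts on that vector almost like a local operator that is small \emph{in norm}. The gap of $\omega$ enters through known tools, namely the spectral filters of~\cite{HW,BMNS}, Kitaev's rewriting of a gapped Hamiltonian~\cite[Appendix~D]{Kitaev}, and the local inverse of the Liouvillian, see e.g.~\cite{BDF}.

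Let us compare with earlier results. That \emph{exact} circuits preserve the phase is elementary; see~\cite{KR} for a discussion of the competing definitions, and~\cite{HC} for exact circuits of sublinear depth on chains. The recent criterion of~\cite{LPH} allows an error, but it concerns finite systems and the overlap of global states. The stability theorems of~\cite{BHM,MZ} place two states in one phase when their \emph{Hamiltonians} are close and one of them is frustration free. The proof in~\cite{BHM} is also a quadratically convergent iteration, but in our situation $\varphi$ comes with no Hamiltonian at all. Polynomial lower bounds on the error of circuits were obtained in~\cite{TK} for the toric code. They concern the energy density of that model, whereas ours concern the worst local error and hold for every long range entangled gapped ground state.

We close with a comment on the hypotheses. Local topological order is required of one of the two states, and we do not know whether~(\ref{InformalResult}) holds for two arbitrary gapped ground states. Conditions of this type are standard since~\cite{BHM}, and they also appear in the recent discussion of which gapped states should be called topological~\cite{KKR}. For the trivial phase and for invertible phases the condition is automatic. Throughout, Hamiltonians may have tails that decay faster than any power, and the exponent $M$ has not been optimized.

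\section{Setting}\label{sec:Setting}

Let $\Gamma=\bbZ^d$ with the maximum norm, and let $B_r(x)=\{y\in\Gamma:|y-x|\leq r\}$ for real $r\geq0$. Each site carries a finite dimensional Hilbert space $\caH_x$, and $\caA$ is the quasi-local algebra~\cite{BR}. We write $\caA_{x,r}$ and $\caA^c_{x,r}$ for the subalgebras of $B_r(x)$ and of its complement. The normalized partial trace $\bbE_{x,r}:\caA\to\caA_{x,r}$ is a positive projection of norm one. For two states,
\begin{equation*}
\Delta_r(\varphi,\omega):=\sup\big\{|\varphi(A)-\omega(A)|:x\in\Gamma,\ A\in\caA_{x,r},\ \|A\|\leq1\big\}.
\end{equation*}

A function $f\geq0$ on $[0,\infty)$ is \emph{rapid} if $(1+r)^jf(r)$ is bounded for every $j$. Rapid functions remain rapid when multiplied by polynomials, raised to positive powers, or composed with $r\mapsto cr^p$ for $c,p>0$. The letters $C$ and $f$ denote constants and nonincreasing rapid functions that may change from line to line. They never depend on the dimensions of the $\caH_x$.

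\subsection{Interactions, automorphisms and circuits}
An observable $A$ is \emph{almost local} if $r\mapsto\|A-\bbE_{x,r}(A)\|$ is rapid for some $x$.
\begin{defn}
An \emph{interaction} is a family $\Phi=(\Phi_x)_{x\in\Gamma}$ of self-adjoint elements of $\caA$ whose \emph{interaction norms}
\begin{equation*}
\Inorm{\Phi}_j:=\sup_{x\in\Gamma}\Big(\|\Phi_x\|+\sup_{r\geq0}r^j\|\Phi_x-\bbE_{x,r}(\Phi_x)\|\Big)
\end{equation*}
are finite for all $j\in\bbN$.
\end{defn}
An interaction defines the derivation $\delta^\Phi(A)=\sum_xi[\Phi_x,A]$ on almost local observables. For a time dependent interaction $\Psi(t)$ we require that each $t\mapsto\Psi_x(t)$ is continuous and that each norm is bounded in $t$. It generates automorphisms $\alpha_t$, which preserve almost locality, through
\begin{equation*}
\frac{d}{dt}\alpha_t(A)=\alpha_t\big(\delta^{\Psi(t)}(A)\big),\qquad\alpha_0=\id.
\end{equation*}
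The automorphisms $\alpha_1$ are called \emph{locally generated}, and they form a group. We refer to~\cite{KSY,KS} for these facts. The relation $\varphi\sim\omega$ means that~(\ref{Phase}) holds with $\alpha$ locally generated. For time independent $\Phi$ the dynamics is denoted $\tau^\Phi_t$.

We need the Lieb-Robinson bound in the following two forms, which are derived in Appendix~\ref{app:LR}.
\begin{prop}\label{prop:LR}
Let $\alpha$ be the evolution generated by $\Psi(t)$ over a time interval of length $T$, or its inverse. Let $A\in\caA_{x,r}$ with $\|A\|\leq1$, and let $s>0$.
\begin{enumerate}
\item[(i)] If $\Psi_y(t)\in\caA_{y,\rho}$ and $\|\Psi_y(t)\|\leq J$ for all $y,t$, where $\rho\geq1$, then
\begin{equation*}
\|(\id-\bbE_{x,r+s})(\alpha(A))\|\leq2(2r+2\rho+1)^d\exp\Big(2\mathrm{e}J(4\rho+1)^dT-\frac{s}{2\rho}\Big).
\end{equation*}
\item[(ii)] In general there is a rapid $f$, depending only on $d$ and the norms of $\Psi$, such that for $T\leq s^{1/4}$,
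\begin{equation}\label{LR}
\|(\id-\bbE_{x,r+s})(\alpha(A))\|\leq(1+r)^{2d}f(s).
\end{equation}
\end{enumerate}
\end{prop}
If $\int(1+|t|)^j|u(t)|dt<\infty$ for all $j$, then the map $A\mapsto\int u(t)\tau^\Phi_t(A)dt$ satisfies~(\ref{LR}) as well, by splitting the integral at $|t|=s^{1/4}$. Applying~(\ref{LR}) with $s=r$ to $\bbE_{x,r}(\Phi_x)$ shows that these maps (for real $u$) and locally generated automorphisms send interactions to interactions, with control of the norms.

\begin{defn}
An automorphism $\pi$ has \emph{range} at most $n$ if $\pi$ and $\pi^{-1}$ map $\caA_{x,r}$ into $\caA_{x,r+n}$ for all $x,r$. A \emph{layer} is the conjugation by a family of unitaries with disjoint supports of uniformly bounded diameter. A \emph{circuit} is a composition of finitely many layers.
\end{defn}
Writing each unitary as an exponential shows that circuits are locally generated.

\subsection{Gapped ground states}
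\begin{defn}
A state $\omega$ is a \emph{gapped ground state} of the interaction $\Phi$, with gap $\gamma>0$, if for all almost local $A$,
\begin{equation}\label{Gap}
\sum_{x\in\Gamma}\omega(A^*[\Phi_x,A])\geq\gamma\big(\omega(A^*A)-|\omega(A)|^2\big).
\end{equation}
\end{defn}
We omit the symbol for the GNS representation and denote its cyclic vector by $\Omega$. Condition~(\ref{Gap}) says that $\tau^\Phi_t$ is implemented by $\ep{itH}$, where $H$ has kernel $\bbC\Omega$ and $H\geq\gamma$ on $\Omega^\perp$, see~\cite[Section~5.3.3]{BR}. We let $H^{-1}$ be the inverse on $\Omega^\perp$, extended by $H^{-1}\Omega=0$.

Write $\hat u(E)=\int u(t)\ep{itE}dt$. Fix a real even Schwartz function $u$ with $\hat u(0)=1$ and $\hat u$ supported in $(-\gamma,\gamma)$. Fix also $u_+$ such that $\hat u_+$ is smooth, vanishes for $E\leq\gamma/2$ and equals $1/E$ for $E\geq\gamma$. The function $\hat u_+$ and all its derivatives are square integrable, so $\int(1+|t|)^j|u_+(t)|dt<\infty$ for all $j$. Hence the bounded maps
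\begin{gather*}
F(A):=\int u(t)\tau^\Phi_t(A)dt,\qquad K(A):=\int u_+(t)\tau^\Phi_t(A)dt,\\
I(A):=-\int u(t)\int_0^t\tau^\Phi_s(A)\,ds\,dt
\end{gather*}
all satisfy~(\ref{LR}). The maps $F$ and $I$ preserve self-adjointness, and
\begin{equation}\label{Homotopy}
A=F(A)+\delta^\Phi(I(A))
\end{equation}
for almost local $A$. By the spectral theorem,
\begin{equation}\label{Filters}
\begin{aligned}
F(A)\Omega&=\omega(A)\Omega,&\qquad I(A)\Omega&=-iH^{-1}A\Omega,\\
K(A)\Omega&=H^{-1}A\Omega,&K(A)^*\Omega&=0.
\end{aligned}
\end{equation}

The next lemma is Kitaev's observation~\cite{Kitaev}.
\begin{lemma}\label{lemma:Kitaev}
The interaction $h_x:=F(\Phi_x)-\omega(\Phi_x)$ satisfies $h_x\Omega=0$ and $\delta^h=\delta^\Phi$.
\end{lemma}
\begin{proof}
The first claim is in~(\ref{Filters}). For almost local $B$,
\begin{equation*}
\sum_xi[\tau^\Phi_t(\Phi_x),B]=\tau_t^\Phi\circ\delta^\Phi\circ\tau^\Phi_{-t}(B)=\delta^\Phi(B).
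\end{equation*}
By~(\ref{LR}), the sum of the norms of the terms on the left is $\caO((1+|t|)^{4d})$. We may therefore integrate term by term against $u$.
\end{proof}

For a state $\varphi$ and $r\leq r'$, let
\begin{equation*}
c_\varphi(r,r'):=\sup\big|\varphi(AB)-\varphi(A)\varphi(B)\big|,
\end{equation*}
where the supremum is over $x\in\Gamma$ and over $A\in\caA_{x,r}$, $B\in\caA^c_{x,r'}$ of norm at most one.
\begin{defn}
A state $\varphi$ is \emph{clustering} if $r\mapsto c_\varphi(r,\lambda r)$ is rapid for every $\lambda>1$.
\end{defn}
The following is a weak form of the clustering theorem of~\cite{HK,NS}.
\begin{prop}\label{prop:clustering}
A gapped ground state is pure and clustering. The bound on $c_\omega(r,\lambda r)$ depends only on $d,\lambda,\gamma$ and the norms of $\Phi$.
\end{prop}
\begin{proof}
Let $A\in\caA_{x,r}$ and $A^+:=-iK(\delta^\Phi(A))$. By~(\ref{Filters}), $A^+\Omega=(A-\omega(A))\Omega$ and $(A^+)^*\Omega=0$. For every bounded operator $B$ on the GNS space we thus have
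\begin{equation*}
\langle\Omega,B(A-\omega(A))\Omega\rangle=\langle\Omega,[B,A^+]\Omega\rangle.
\end{equation*}
If $B$ commutes with $\caA$, this gives $B^*\Omega\in\bbC\Omega$, so $B$ is a scalar and $\omega$ is pure. If $B\in\caA^c_{x,\lambda r}$, the right hand side is bounded by $2\|B\|\|A^+-\bbE_{x,\lambda r}(A^+)\|$. Now $\delta^\Phi(A)$ has norm at most $C(1+r)^d\|A\|$ and lies within $(1+r)^df(s)\|A\|$ of $\caA_{x,r+s}$. We take $s=(\lambda-1)r/2$ and apply~(\ref{LR}) to $K$.
\end{proof}

\subsection{Local topological order}
The condition below says that a state which nearly passes a family of local tests is locally close to $\omega$.
\begin{defn}\label{def:LTO}
A state $\omega$ has \emph{local topological order} with exponent $\nu\geq0$ if there are an interaction $q$ with $q_x\geq0$ and $\omega(q_x)=0$, a constant $C$ and a rapid $f$ such that, for all states $\varphi$ and all $r\geq1$,
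\begin{equation}\label{LTO}
\Delta_r(\varphi,\omega)\leq Cr^\nu a(\varphi)+f(r),\qquad\text{where}\quad a(\varphi):=\sup_{x\in\Gamma}\varphi(q_x)^{1/2}.
\end{equation}
We denote by $\caG$ the set of gapped ground states with local topological order. The \emph{data} of $\omega\in\caG$ are $d,\gamma,\nu$, the $C$ and $f$ in~(\ref{LTO}), and upper bounds on the norms of $\Phi$ and $q$.
\end{defn}
No relation between $q$ and $\Phi$ is assumed, and $\Phi$ may be frustrated. Part~(i) of the next proposition shows that the conditions used in~\cite{BHM,MZ} imply ours.
\begin{prop}\label{prop:examples}
\begin{enumerate}
\item[(i)] Let $\omega$ be a gapped ground state of a finite range interaction with $\Phi_x\geq0$ and $\omega(\Phi_x)=0$. Let $P_{x,r}$ project onto the kernel of $H_{x,r}=\sum_{y\in B_r(x)}\Phi_y$. Assume that for some $c>0$, $p\geq0$, and all $x\in\Gamma$, $r\geq1$, $A\in\caA_{x,r}$,
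\begin{equation*}
H_{x,r}\geq cr^{-p}(1-P_{x,r}),\qquad\|P_{x,2r}(A-\omega(A))P_{x,2r}\|\leq f(r)\|A\|.
\end{equation*}
Then $\omega\in\caG$ with $\nu=(d+p)/2$.
\item[(ii)] A pure product state belongs to $\caG$, with $\nu=d/2$ and data depending only on $d$.
\item[(iii)] If $\omega\in\caG$ and $\alpha$ is locally generated, then $\omega\circ\alpha\in\caG$.
\item[(iv)] If $\omega\otimes\omega'\in\caG$ for a state $\omega'$ of a second spin system on $\Gamma$, then $\omega\in\caG$.
\end{enumerate}
In (iii) and (iv) the exponent is unchanged.
\end{prop}
\begin{proof}
(i) Take $q=\Phi$ and $P=P_{x,2r}$. Then $\varphi(1-P)\leq Cr^{d+p}a(\varphi)^2$, while $|\varphi(A)-\omega(A)|\leq f(r)+4\varphi(1-P)^{1/2}$ for $\|A\|\leq1$ by the Cauchy-Schwarz inequality.

(ii) Apply (i) with $\Phi_x=1-|0\rangle\langle0|_x$, where $|0\rangle_x$ is the vector of the state at $x$. Here $\gamma=c=1$, $p=0$ and $f=0$.

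(iii) Use the interactions $\alpha^{-1}(\Phi_x)$ and $\alpha^{-1}(q_x)$. Then~(\ref{Gap}) is preserved, and $\Delta_r(\varphi,\omega\circ\alpha)\leq\Delta_{2r}(\varphi\circ\alpha^{-1},\omega)+f(r)$ by~(\ref{LR}).

(iv) Apply the positive, support preserving contraction $\id\otimes\omega'$ to $\Phi_x$ and $q_x$. Then use~(\ref{Gap}) for $A\otimes1$ and~(\ref{LTO}) for $\varphi\otimes\omega'$.
\end{proof}
The toric code and the Levin-Wen models satisfy (i) with $p=0$, see~\cite{BHM,JNPW}. A state $\omega$ is \emph{invertible} if $\omega\otimes\omega'$ is in the phase of a pure product state for some $\omega'$~\cite{KSY}. By (ii)--(iv), every invertible state belongs to $\caG$ with $\nu=d/2$.

\section{A correction of lowest order}\label{sec:Anchor}

\subsection{Local transitivity}
In this section $\varphi$ is a pure state with GNS vector $\psi$.
\begin{lemma}\label{lemma:transitivity}
Let $A\in\caA_{x,r}$ and $c=c_\varphi(r,2r)$. There is $V\in\caA_{x,2r}$ such that
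\begin{equation*}
\|V\|\leq\|A\psi\|+c^{1/4}\|A\|,\qquad\|(A-V)\psi\|\leq c^{1/4}\|A\|.
\end{equation*}
\end{lemma}
\begin{proof}
We may assume that $\|A\|=1$. Let $a=\|A\psi\|$ and $s=a+c^{1/4}$. The GNS space factorizes as $\caH_{B_{2r}(x)}\otimes\caH'$. Since $\varphi$ is pure, $\caA^c_{x,2r}$ acts irreducibly on $\caH'$. By Kaplansky's density theorem, the bound $c$ on correlations therefore extends to all contractions on $\caH'$.

Let $V\psi$ be the point closest to $A\psi$ in the compact convex set $\{W\psi:W\in\caA_{x,2r},\,\|W\|\leq s\}$, with $\|V\|\leq s$. We may assume that $V\psi\neq A\psi$. Let $\xi$ be the unit vector in the direction of $(A-V)\psi$, and set
\begin{equation*}
Z:=\tr_{\caH'}|\psi\rangle\langle\xi|,\qquad\sigma:=(ZZ^*)^{1/2},\qquad t:=\tr\sigma.
\end{equation*}
Then $\langle\xi,W\psi\rangle=\tr(WZ)$ for $W\in\caA_{x,2r}$. The closest point maximizes $\mathrm{Re}\langle\xi,\cdot\rangle$ over the convex set, so $\mathrm{Re}\langle\xi,V\psi\rangle=st$. With the polar decomposition of $Z$ and the Cauchy-Schwarz inequality,
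\begin{equation}\label{Duality}
\|(A-V)\psi\|\leq|\tr(AZ)|-st\leq\big(t\,\tr(\sigma A^*A)\big)^{1/2}-st.
\end{equation}

Let $X=A^*A-a^2$, so that $\|X\|\leq1$ and $\varphi(X)=0$. We claim that
\begin{equation}\label{Claim}
|\tr(\sigma X)|\leq c^{1/2}.
\end{equation}
Let $\psi=\sum_j\lambda_j^{1/2}e_j\otimes e_j'$, with $\lambda_j>0$, be a Schmidt decomposition. Then $Z=\sum_j\lambda_j^{1/2}|e_j\rangle\langle y_j|$ with $\sum_j\|y_j\|^2\leq1$. Hence $\sigma$ is supported in the span of the $e_j$, and its matrix elements satisfy $\sum_k|\sigma_{jk}|^2=\langle e_j,ZZ^*e_j\rangle=\lambda_j\|y_j\|^2$. It follows that
\begin{equation*}
\sum_{j,k}\frac{|\sigma_{jk}|^2}{\sqrt{\lambda_j\lambda_k}}\leq\frac12\sum_{j,k}|\sigma_{jk}|^2\Big(\frac1{\lambda_j}+\frac1{\lambda_k}\Big)\leq1.
\end{equation*}
On the other hand, $X':=\sum_{j,k}\overline{X_{jk}}|e_j'\rangle\langle e_k'|$ is a contraction on $\caH'$ and $X\in\caA_{x,r}$, so that
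\begin{equation*}
\sum_{j,k}\sqrt{\lambda_j\lambda_k}\,|X_{jk}|^2=\langle\psi,(X\otimes X')\psi\rangle\leq c.
\end{equation*}
The Cauchy-Schwarz inequality now yields~(\ref{Claim}).

Thus $\tr(\sigma A^*A)\leq ta^2+c^{1/2}$, and the right hand side of~(\ref{Duality}) is at most $ta+t^{1/2}c^{1/4}-st=c^{1/4}(t^{1/2}-t)\leq c^{1/4}$.
\end{proof}

An event that is impossible in $\omega$ may have probability of order $\Delta$ in a general state at distance $\Delta$. In a pure state with decaying correlations its probability is only of order $\Delta^2$.
\begin{cor}\label{cor:quadratic}
For any state $\omega$ and any $Q\in\caA_{x,r}$ with $Q\geq0$,
\begin{equation*}
\varphi(Q)^{1/2}\leq\omega(Q)^{1/2}+\|Q\|^{1/2}\big(\Delta_{2r}(\varphi,\omega)+2c_\varphi(r,2r)^{1/4}\big).
\end{equation*}
\end{cor}
\begin{proof}
Let $\|Q\|=1$. Put $a=\varphi(Q)^{1/2}$, $b=\omega(Q)^{1/2}+\Delta_{2r}(\varphi,\omega)$ and $\kappa=c_\varphi(r,2r)^{1/4}$. Let $V$ be given by the lemma for $A=Q^{1/2}$. Since $|\omega(AV)|\leq\omega(Q)^{1/2}\|V\|$,
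\begin{equation*}
a^2\leq|\varphi(AV)|+a\kappa\leq b(a+\kappa)+a\kappa.
\end{equation*}
This is impossible if $a>b+2\kappa$, for then $a^2>ab+2a\kappa\geq ab+b\kappa+a\kappa$.
\end{proof}

\subsection{Cancelling the first order}
We now construct an automorphism that squares the error. Let
\begin{equation*}
\kappa_\ell(\varphi):=\sup_{r\geq\ell}c_\varphi(r,2r)^{1/4}.
\end{equation*}
\begin{thm}\label{Thm:anchor}
Let $\omega\in\caG$. There are $C$ and $f$, depending only on the data of $\omega$, with the following property. For every pure state $\varphi$ and every $\ell\geq4$ there is an interaction $G$ with $G_x\in\caA_{x,3\ell}$ such that
\begin{align}
\sup_x\|G_x\|&\leq C\big(\ell^{2\nu}a(\varphi)+\kappa_\ell(\varphi)\big)+f(\ell),\label{SizeOfG}\\
\Delta_{\ell^2}(\varphi\circ\tau^G_1,\omega)&\leq C\ell^{4d}\big(\ell^{4\nu}a(\varphi)^2+\kappa_\ell(\varphi)\big)+f(\ell).\label{Squaring}
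\end{align}
\end{thm}
\begin{proof}
Let $R=\ell^2\geq4\ell$, $\kappa=\kappa_\ell(\varphi)\leq2$ and $\eta=\Delta_{4R}(\varphi,\omega)+\kappa\leq4$. By~(\ref{LTO}),
\begin{equation}\label{eta}
\eta\leq C\ell^{2\nu}a(\varphi)+\kappa+f(\ell).
\end{equation}

\emph{The generator.} Let $h$ be as in Lemma~\ref{lemma:Kitaev} and $\tilde h_x=\bbE_{x,\ell}(h_x)$. Then $\|\tilde h_x\Omega\|\leq\|\tilde h_x-h_x\|\leq f(\ell)$, so Corollary~\ref{cor:quadratic} with $Q=\tilde h_x^2$ gives $\|\tilde h_x\psi\|\leq C\eta+f(\ell)$. Lemma~\ref{lemma:transitivity} provides $V_x\in\caA_{x,2\ell}$ with
\begin{equation}\label{Vx}
\|V_x\|\leq C\eta+f(\ell),\qquad\|(h_x-V_x)\psi\|\leq C\kappa+f(\ell).
\end{equation}
We define
\begin{equation*}
W_x:=K(V_x),\qquad G_x:=\bbE_{x,3\ell}\big(iW_x^*-iW_x\big).
\end{equation*}
By~(\ref{LR}), the projection $\bbE_{x,3\ell}$ changes its argument by at most $f(\ell)$. Moreover $g:=\sup_x\|G_x\|\leq C\eta+f(\ell)$, which with~(\ref{eta}) proves~(\ref{SizeOfG}).

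To prove~(\ref{Squaring}) it suffices to consider a self-adjoint $A\in\caA_{z,R}$ with $\|A\|\leq1$. Let $N=F(A)-\omega(A)$ and $B=I(A)$. Both are self-adjoint, have norm at most $C$, and differ from their images under $\bbE_{z,2R}$ by at most $f(\ell)$. By~(\ref{Homotopy}) and Lemma~\ref{lemma:Kitaev}, $A-\omega(A)=N+\delta^h(B)$. Hence
\begin{equation}\label{ThreeTerms}
\begin{aligned}
\varphi(\tau_1^G(A))-\omega(A)=\varphi(N)&+\big[\varphi(\delta^h(B))+\omega(\delta^G(A))\big]\\
&+\big[\varphi(\tau^G_1(A)-A)-\omega(\delta^G(A))\big].
\end{aligned}
\end{equation}
We estimate the three terms in turn.

\emph{The first term.} Let $\widetilde N=\bbE_{z,2R}(N)$. Since $N\Omega=0$, we have $\omega(|\widetilde N|)\leq\|\widetilde N\Omega\|\leq f(\ell)$. Corollary~\ref{cor:quadratic} with $Q=|\widetilde N|$ yields
\begin{equation*}
|\varphi(N)|\leq\varphi(|\widetilde N|)+f(\ell)\leq C\eta^2+f(\ell).
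\end{equation*}

\emph{The second term.} If $s=|x-z|>3R$, we approximate $B$ in $\caA_{z,s/2}$ and $h_x$ in $\caA_{x,s/3}$ to get $\|[h_x,B]\|\leq f(s)$. These sites contribute at most $f(\ell)$ to $\delta^h(B)$, and nothing to $\delta^G(A)$.

Let now $x\in B_{3R}(z)$. Since $V_x$ and $\bbE_{z,2R}(B)$ belong to $\caA_{z,4R}$, the bounds~(\ref{Vx}) give
\begin{align*}
\big|\varphi([h_x,B])-\varphi(V_x^*B-BV_x)\big|&\leq C\kappa+f(\ell),\\
\big|(\varphi-\omega)(V_x^*B-BV_x)\big|&\leq C\eta^2+f(\ell).
\end{align*}
The expectation in $\omega$ can be computed exactly. By~(\ref{Filters}) we have $B\Omega=-iH^{-1}A\Omega$, $W_x\Omega=H^{-1}V_x\Omega$ and $W_x^*\Omega=0$, so that
\begin{align*}
i\omega(V_x^*B-BV_x)&=\langle V_x\Omega,H^{-1}A\Omega\rangle+\langle H^{-1}A\Omega,V_x\Omega\rangle\\
&=\omega(W_x^*A+AW_x)=\omega([A,W_x-W_x^*]).
\end{align*}
Up to $f(\ell)$, the last expression is $-\omega(i[G_x,A])$. Summing over $x\in B_{3R}(z)$, we find that the second term of~(\ref{ThreeTerms}) is bounded by $CR^d(\eta^2+\kappa)+f(\ell)$.

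\emph{The third term.} The observable $\delta^G(A)$ belongs to $\caA_{z,R+6\ell}\subset\caA_{z,4R}$ and has norm at most $CR^dg$. Similarly $\|(\delta^G)^2(A)\|\leq CR^{2d}g^2$. From
\begin{equation*}
\tau_1^G(A)-A=\delta^G(A)+\int_0^1(1-t)\,\tau^G_t\big((\delta^G)^2(A)\big)dt
\end{equation*}
we see that the third term is bounded by $CR^dg\eta+CR^{2d}g^2\leq CR^{2d}\eta^2+f(\ell)$.

Altogether, (\ref{ThreeTerms}) is bounded by $C\ell^{4d}(\eta^2+\kappa)+f(\ell)$, and~(\ref{eta}) gives~(\ref{Squaring}).
\end{proof}

\section{Corrections to all orders}\label{sec:AllOrders}

We iterate Theorem~\ref{Thm:anchor} along the scales
\begin{equation*}
\ell_0\geq4,\qquad\ell_{k+1}=\ell_k^{3/2}.
\end{equation*}
They grow fast enough that the earlier factors do not spoil the clustering on the current scale, and slowly enough that squaring the error outweighs the powers of $\ell$ in~(\ref{Squaring}).

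\subsection{Clustering along the product}
We abbreviate $\chi_\varphi(r):=c_\varphi(4r/3,5r/3)$.
\begin{lemma}\label{lemma:persistence}
Let $\pi$ be an automorphism of range at most $\ell_0/6$, and let $k\geq0$. For $0\leq j<k$, let $\beta_j=\tau_1^{G^{(j)}}$, where
\begin{equation}\label{Smallness}
G^{(j)}_x\in\caA_{x,3\ell_j},\qquad(12\ell_j+1)^d\sup_x\|G_x^{(j)}\|\leq1.
\end{equation}
Let $\theta=\pi\circ\beta_0\circ\cdots\circ\beta_{k-1}$. Then for every state $\varphi$ and all $r\geq\ell_k$,
\begin{equation*}
c_{\varphi\circ\theta}(r,2r)\leq\chi_\varphi(r)+f(r),
\end{equation*}
where $f$ depends only on $d$.
\end{lemma}
\begin{proof}
Let $A\in\caA_{x,r'}$ be a contraction, with $r'\leq5r/3$. We claim that $\theta(A)$ and $\theta^{-1}(A)$ lie within $f(r)$ of contractions in $\caA_{x,r'+r/3}$. The factor $\pi^{\pm1}$ increases the radius by at most $r/6$. After each factor $\beta_j^{\pm1}$ we project onto a ball whose radius is larger by $r/(6k)$. All radii stay below $2r$, and we have $\ell_j\leq r^{2/3}$ and $k\leq\log r$. By Proposition~\ref{prop:LR}(i) with $\rho=3\ell_j$, the total error is at most
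\begin{equation*}
Cr^d(\log r)\exp\Big(-\frac{r^{1/3}}{36\log r}\Big),
\end{equation*}
which proves the claim.

In particular, if $A\in\caA_{x,r}$, then $\theta(A)$ is within $f(r)$ of a contraction in $\caA_{x,4r/3}$. If $B\in\caA^c_{x,2r}$ is a contraction and $U\in\caA_{x,5r/3}$ is unitary, then $\|[\theta(B),U]\|=\|[B,\theta^{-1}(U)]\|\leq f(r)$. Averaging $U\theta(B)U^*$ over $U$ shows that $\theta(B)$ is within $f(r)$ of a contraction in $\caA^c_{x,5r/3}$. The lemma follows.
\end{proof}

\subsection{The infinite product}
\begin{thm}\label{Thm:rigidity}
Let $\omega\in\caG$ and $m=8(d+\nu)+1$. There is $\ell_*\geq4$, depending only on the data of $\omega$, with the following property. Let $\varphi$ be a pure clustering state. Assume that for some $\ell\geq\ell_*$ and some automorphism $\pi$ of range at most $\ell/6$,
\begin{equation}\label{Hypotheses}
a(\varphi\circ\pi)\leq\ell^{-m},\qquad\text{and}\qquad\chi_\varphi(r)\leq r^{-8m}\quad\text{for all }r\geq\ell.
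\end{equation}
Then $\varphi\circ\pi\sim\omega$.
\end{thm}
\begin{proof}
Let $\ell_0=\ell$ and $\varphi_0=\varphi\circ\pi$. Given the pure state $\varphi_k$, let $G^{(k)}$ be the interaction of Theorem~\ref{Thm:anchor} at the scale $\ell_k$, and set
\begin{equation*}
\beta_k:=\tau_1^{G^{(k)}},\qquad\varphi_{k+1}:=\varphi_k\circ\beta_k.
\end{equation*}
We write $a_k=a(\varphi_k)$, $\kappa_k=\kappa_{\ell_k}(\varphi_k)$, $g_k=\sup_x\|G_x^{(k)}\|$ and $\mu=4(d+\nu)$, so that $m=2\mu+1$.

Corollary~\ref{cor:quadratic}, applied to $\varphi_{k+1}$ and $Q=\bbE_{x,\ell_{k+1}}(q_x)$, gives
\begin{equation*}
a_{k+1}\leq C\big(\Delta_{2\ell_{k+1}}(\varphi_{k+1},\omega)+\kappa_{k+1}\big)+f(\ell_k).
\end{equation*}
Since $2\ell_{k+1}\leq\ell_k^2$, we may insert~(\ref{Squaring}) to obtain
\begin{equation}\label{Recursion}
a_{k+1}\leq C\ell_k^\mu a_k^2+C\ell_k^{4d}\kappa_k+C\kappa_{k+1}+f(\ell_k).
\end{equation}
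Here $C$ and $f$ depend only on the data of $\omega$.

\emph{Convergence.} We show by induction that $a_k\leq\ell_k^{-m}$ and that~(\ref{Smallness}) holds for all $j<k$. For $k=0$ this is the hypothesis. Assume it for $k$. By Lemma~\ref{lemma:persistence} and~(\ref{Hypotheses}),
\begin{equation}\label{kappa}
\kappa_k\leq\sup_{r\geq\ell_k}\big(\chi_\varphi(r)+f(r)\big)^{1/4}\leq C\ell_k^{-2m}.
\end{equation}
Then~(\ref{SizeOfG}) gives $g_k\leq C\ell_k^{2\nu-m}$. Since $m>d+2\nu$, (\ref{Smallness}) holds for $j=k$ if $\ell_*$ is large enough. Consequently~(\ref{kappa}) holds for $k+1$ as well. Every term on the right of~(\ref{Recursion}) is now at most $C\ell_k^{\mu-2m}$, and so
\begin{equation*}
a_{k+1}\leq C\ell_k^{\mu-2m}=C\ell_k^{-1/2}\ell_{k+1}^{-m}.
\end{equation*}
Choosing $\ell_*\geq C^2$ closes the induction.

\emph{Arbitrary order.} From here on, constants may depend on $\varphi$ and $\ell$. Since $\chi_\varphi$ is rapid, the first inequality in~(\ref{kappa}) shows that $\kappa_k=\caO(\ell_k^{-j})$ for every $j$. Suppose that $a_k=\caO(\ell_k^{-p})$ for some $p\geq m$. Then~(\ref{Recursion}) gives $a_{k+1}=\caO(\ell_{k+1}^{-p'})$ with
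\begin{equation*}
p'=\tfrac23(2p-\mu)=p+\tfrac13(p-2\mu)\geq p+\tfrac13.
\end{equation*}
Hence $a_k=\caO(\ell_k^{-j})$ for every $j$, and by~(\ref{SizeOfG}) the same is true of $g_k$. As $2^k\leq\ell_k$ and $\Inorm{G^{(k)}}_j\leq(1+2(3\ell_k)^j)g_k$, we conclude that
\begin{equation}\label{Summable}
\lim_{k\to\infty}2^k\Inorm{G^{(k)}}_j=0\qquad\text{for every }j.
\end{equation}

\emph{The limit.} Let $t_k=1-2^{-k}$. Choose continuous functions $0\leq w_k\leq2^{k+2}$ supported in $[t_k,t_{k+1}]$ with integral one. By~(\ref{Summable}),
\begin{equation*}
\Psi(t):=\sum_{k\geq0}w_k(t)G^{(k)}
\end{equation*}
is a time dependent interaction on $[0,1]$. Its evolution satisfies $\alpha_{t_k}=\beta_0\circ\cdots\circ\beta_{k-1}$, so that $\varphi_k(A)\to\varphi_0(\alpha_1(A))$ for every local $A$. On the other hand, $\Delta_{\ell_k}(\varphi_k,\omega)\leq C\ell_k^\nu a_k+f(\ell_k)\to0$ by~(\ref{LTO}). Therefore $\varphi_0\circ\alpha_1=\omega$.
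\end{proof}
\begin{rem}
(i) By Proposition~\ref{prop:examples}(iii), the state $\varphi\circ\pi$ is itself a gapped ground state, although no Hamiltonian was assumed for it.\\
(ii) Suppose that $\Phi$, $\omega$ and $\varphi\circ\pi$ are translation invariant, or invariant under an on-site action of a compact group that fixes each $\Phi_x$. The only choice made in the construction is that of $V_x$. By translating $V_0$, or by averaging over the group, it can be made covariantly without affecting~(\ref{Vx}). The generator $\Psi$ then has the same symmetry.
\end{rem}

\section{Classification of phases: Circuits and counting}\label{sec:Phases}

\subsection{Finite depth quantum circuits}
We first record the direct implication in~(\ref{InformalResult}). The product formulae of~\cite{BL} are stated for time independent interactions with stretched exponential tails. The following version covers our class, at the price of large gates. It is a variant of the decompositions in~\cite{Osborne,HHKL}.
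\begin{prop}\label{prop:direct}
Let $\alpha$ be locally generated. There are a rapid $f$ and circuits $\pi_n$ of range at most $n$, with $2^d$ layers, such that $\|\alpha(A)-\pi_n(A)\|\leq f(n)\|A\|$ for all $x\in\Gamma$ and $A\in\caA_{x,n}$.
\end{prop}
\begin{proof}
Let $\Psi$ generate $\alpha$. We may assume that $b=\lfloor2^{-d-1}n\rfloor\geq1$. Tile $\Gamma$ by cubes of side $b$ and colour them periodically with $2^d$ colours, so that distinct cubes of one colour are at distance larger than $b$. Let $\Psi^c$ consist of the terms $\Psi_x$ with $x$ of colour $c$. Let $\alpha_t^c$ be generated by $\Psi^1+\cdots+\Psi^c$, with $\alpha^0_t=\id$. Differentiation shows that $\theta^c_t:=\alpha^c_t\circ(\alpha_t^{c-1})^{-1}$ is generated by
\begin{equation*}
\Theta^c_x(t):=\alpha_t^{c-1}(\Psi^c_x(t)),
\end{equation*}
and the norms of $\Theta^c$ are bounded uniformly in $b$. Clearly $\alpha=\theta_1^{2^d}\circ\cdots\circ\theta_1^1$.

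The $b/3$-neighbourhoods of the cubes of one colour are disjoint. Hence the truncated interaction $\bbE_{x,b/3}(\Theta^c_x(t))$ generates a layer $\tilde\theta^c$ of range at most $2b$. The discarded terms have norm at most $f(n)$ and uniformly rapid tails, so Duhamel's formula gives $\|\theta_1^c(A')-\tilde\theta^c(A')\|\leq f(n)\|A'\|$ for $A'\in\caA_{x,2n}$. The claim follows for $\pi_n=\tilde\theta^{2^d}\circ\cdots\circ\tilde\theta^1$ from the telescopic sum in which the truncated factors act first.
\end{proof}

\begin{thm}\label{Thm:dichotomy}
Let $\omega\in\caG$, let $\varphi$ be a pure clustering state and let $M=16(d+\nu)+3$. There is $n_0$ such that the following are equivalent:
\begin{enumerate}
\item[(i)] $\varphi\sim\omega$;
\item[(ii)] $\epsilon_n(\varphi,\omega)=\caO(n^{-j})$ for every $j$;
\item[(iii)] $\epsilon_n(\varphi,\omega)<n^{-M}$ for a single $n\geq n_0$.
\end{enumerate}
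The number $n_0$ depends only on the data of $\omega$ and on the function $\chi_\varphi$.
\end{thm}
\begin{proof}
Proposition~\ref{prop:direct} shows that (i) implies (ii), and (ii) implies (iii). Approximating $q_x$ by $\bbE_{x,n}(q_x)$, we have for every state $\varphi'$ that
\begin{equation}\label{TestsFromMarginals}
a(\varphi')^2\leq C\Delta_n(\varphi',\omega)+f(n).
\end{equation}
Since $M=2m+1$, (iii) thus provides a circuit $\pi$ of range at most $n$ with $a(\varphi\circ\pi)^2\leq Cn^{-2m-1}$. If $n_0$ is large enough, then $\ell=6n$ satisfies $\ell\geq\ell_*$ and both conditions in~(\ref{Hypotheses}). Hence $\varphi\sim\varphi\circ\pi\sim\omega$.
\end{proof}
By Proposition~\ref{prop:clustering}, the theorem applies to every gapped ground state $\varphi$. It also applies after ancillas in a pure product state have been added to both states.

\subsection{Short range entanglement}
Let $\omega_0$ be a pure product state, and let $P_{x,n}$ be the projection onto its vector in the ball $B_n(x)$. A state is \emph{short range entangled} if it is in the phase of $\omega_0$. A product state remains one when sites are grouped into blocks, and this removes the polynomial from the threshold.
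\begin{thm}\label{Thm:trivial}
There is $\varepsilon_d>0$, depending only on $d$, such that the following holds. For every pure clustering state $\varphi$ there is $n_0$ such that, if
\begin{equation*}
\sup_{x\in\Gamma}\varphi\circ\pi(1-P_{x,n})\leq\varepsilon_d
\end{equation*}
for one integer $n\geq n_0$ and one circuit $\pi$ of range at most $n$, then $\varphi$ is short range entangled.
\end{thm}
\begin{proof}
Let $m$ and $\ell_*$ be the constants of Theorem~\ref{Thm:rigidity} for a product state. By Proposition~\ref{prop:examples}(ii) they depend only on $d$. Set $\ell=\max\{\ell_*,12\}$ and $\varepsilon_d=\ell^{-2m}$.

Let $b=2n+1$, and regard the blocks $B_n(by)$, $y\in\bbZ^d$, as the sites of a new lattice. There $\omega_0$ is a product state with $q_y=1-P_{by,n}$, the automorphism $\pi$ has range at most $1\leq\ell/6$, and $a(\varphi\circ\pi)\leq\ell^{-m}$. A ball of radius $r$ in the new lattice is a ball of radius $\lfloor r\rfloor b+n$ in the old one. For $r\geq12$, the function $\chi_\varphi(r)$ of the new lattice is therefore at most
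\begin{equation*}
c_\varphi\big(\tfrac{17}{12}rb,\tfrac{19}{12}rb\big)\leq C_\varphi(rb)^{-8m},
\end{equation*}
with $C_\varphi$ independent of $r$ and $b$. This is at most $r^{-8m}$ if $n_0$ is large enough, and Theorem~\ref{Thm:rigidity} applies. An interaction on the new lattice is also one on the old lattice, once its terms are attached to the centres of the blocks. Hence $\varphi\sim\varphi\circ\pi\sim\omega_0$.
\end{proof}
\begin{cor}\label{cor:lowerbound}
Let $\varphi$ be a pure clustering state that is not short range entangled. For all $n\geq n_0$ and all circuits $\pi$ of range at most $n$,
\begin{equation*}
\Delta_n(\varphi\circ\pi,\omega_0)>\varepsilon_d,\qquad\Delta_{2n}(\varphi,\omega_0\circ\pi)>\varepsilon_d,
\end{equation*}
and
\begin{equation}\label{SingleSite}
\sup_{x\in\Gamma}\varphi\circ\pi(1-P_{x,0})>\frac{\varepsilon_d}{(2n+1)^d}.
\end{equation}
\end{cor}
\begin{proof}
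The first bound holds since $\omega_0(1-P_{x,n})=0$. For the second, apply the theorem to $\pi^{-1}$ and note that $\pi^{-1}(1-P_{x,n})\in\caA_{x,2n}$. The third follows from $1-P_{x,n}\leq\sum_{y\in B_n(x)}(1-P_{y,0})$.
\end{proof}
\begin{rem}
The exponent in~(\ref{SingleSite}) is attained for $d=2$ by the toric code, the standard example of long range entanglement~\cite{BHV}. For $b$ a power of two, the renormalization circuit of~\cite{AV} has range $\caO(b)$ and leaves two entangled qubits per cell of side $b$, all others being in the state $|0\rangle$. One more layer maps the four basis states of these qubits to the vector $|0\cdots0\rangle$ of the cell and to three Fourier modes of a single flipped spin. Each qubit is then flipped with probability $\caO(b^{-2})$.
\end{rem}

\subsection{The number of phases}
We finally use Theorem~\ref{Thm:rigidity} with $\pi=\id$.
\begin{cor}\label{cor:countable}
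\begin{enumerate}
\item[(i)] The translation invariant states in $\caG$ with given on-site dimension and given data belong to finitely many phases.
\item[(ii)] All translation invariant states in $\caG$ together belong to countably many phases. In particular this is so for the translation invariant invertible states, in every dimension.
\end{enumerate}
\end{cor}
\begin{proof}
For translation invariant states, $\Delta_\ell$ is the trace norm distance of the density matrices on $B_\ell(0)$.

(i) By Proposition~\ref{prop:clustering}, the second condition in~(\ref{Hypotheses}) holds for all the states in question once $\ell$ is large. We fix such an $\ell\geq\ell_*$, so large that $f(\ell)\leq\ell^{-2m}/2$ in~(\ref{TestsFromMarginals}). There is then $\varepsilon>0$ such that $\Delta_\ell(\varphi,\omega)<\varepsilon$ implies $\varphi\sim\omega$ for any two of these states. Representatives of distinct phases thus form an $\varepsilon$-separated subset of a compact set of density matrices.

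(ii) For $N,\nu,L\in\bbN$, let $S$ be the set of translation invariant $\varphi\in\caG$ with on-site dimension $N$ and exponent $\nu$ such that $\chi_\varphi(r)\leq r^{-8m}$ for all $r\geq L$. The exponent in~(\ref{LTO}) may always be increased, so these countably many sets cover all the states in question. Let $\omega\in S$. The argument in (i), with $\ell\geq L$ and $\varepsilon$ chosen according to the data of $\omega$, shows that a weak-$*$ neighbourhood of $\omega$ in $S$ lies in the phase of $\omega$. The phases thus partition $S$ into relatively open sets. Since the state space of $\caA$ is second countable, there are only countably many of them.
\end{proof}
In particular, any numerical invariant of phases takes only countably many values on the translation invariant states of $\caG$.

\appendix
\section{Lieb-Robinson bounds}\label{app:LR}
For completeness, we derive Proposition~\ref{prop:LR} from the usual Lieb-Robinson series~\cite{LR}, see~\cite[Section~3]{NSY} for time dependent interactions. The inverse of an evolution is generated by the time reversed interaction with opposite sign, so it needs no separate treatment.
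\begin{proof}[Proof of Proposition~\ref{prop:LR}]
(i) Let $U$ be a local unitary supported outside $B_{r+s}(x)$. The series reads
\begin{equation*}
\|[\alpha(A),U]\|\leq2\sum_{n\geq1}\frac{(2JT)^n}{n!}N_n.
\end{equation*}
Here $N_n$ counts the sequences $y_1,\ldots,y_n$ such that $B_\rho(y_1)$ meets $B_r(x)$, consecutive balls $B_\rho(y_j)$ meet, and $B_\rho(y_n)$ meets the support of $U$. We have $N_n=0$ unless $2\rho n>s$, and therefore
\begin{equation*}
N_n\leq(2r+2\rho+1)^d(4\rho+1)^{dn}\ep{n-s/(2\rho)}.
\end{equation*}
We sum the series. The claim follows because $\bbE_{x,r+s}$ is a pointwise limit of averages of conjugations by such $U$.

(ii) We may assume that $s\geq1$. Let $\rho=s^{1/(4d+4)}$, $\Psi'_y=\bbE_{y,\rho}(\Psi_y)$ and $\Psi''=\Psi-\Psi'$. Let $\alpha'$ be the evolution generated by $\Psi'$, and let $Y$ be the evolution of $A$ under $\Psi'$ over any subinterval. We have $\rho^dT\leq s^{1/2}$, and $s'/\rho\geq(s')^{7/8}$ for $s'\geq s$. Part (i) therefore gives
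\begin{equation}\label{Truncated}
\|(\id-\bbE_{x,r+s'})(Y)\|\leq(1+r)^df(s')\qquad\text{for all }s'\geq s.
\end{equation}
By Duhamel's formula,
\begin{equation*}
\|\alpha(A)-\alpha'(A)\|\leq T\sup_{t,Y}\sum_{y\in\Gamma}\|[\Psi''_y(t),Y]\|.
\end{equation*}
Each term with $|y-x|\leq r+3s$ is at most $2\|\Psi_y''(t)\|\leq f(s)$. If $|y-x|=r+3s'$ with $s'>s$, the balls $B_{r+s'}(x)$ and $B_{s'}(y)$ are disjoint, and the term is at most $(1+r)^df(s')$ by~(\ref{Truncated}). The right hand side is thus bounded by $(1+r)^{2d}f(s)$. Together with~(\ref{Truncated}) for $Y=\alpha'(A)$ and $s'=s$, this proves~(\ref{LR}).
\end{proof}

\end{document}
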